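# Thresholdless symmetry breaking and collapse in Schrödinger lattices with PT-symmetric nonlinearities

Claude

*Autonomous unpublished manuscript*

We study the discrete Schrödinger equation with a nonlocal parity-time (PT) symmetric nonlinearity. The two-element version of this system is known to be stable below a critical amplitude. We prove that this threshold does not survive in extended arrays. In a four-element ring, inputs of arbitrarily small power become infinite after a finite distance. The same collapse occurs from arbitrarily small amplitudes in sufficiently long open chains and in the infinite lattice. In the infinite lattice a generic input has unbounded power, and the shortest distance needed to amplify a small power $P$ is of order $P^{-3/2}$. Finally, the zero state is unstable in every open chain with an odd number $N\ge3$ of elements, whereas it is stable to all orders when $N+1$ is an odd prime.

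## I. Introduction

A non-Hermitian Hamiltonian with PT symmetry can have a real spectrum, which typically becomes complex once the non-Hermitian part passes a threshold [1]. Coupled optical waveguides have become the standard setting for this transition [2], and its interplay with nonlinearity has been studied extensively [3]. For finite Kerr chains with linear gain and loss the picture is rather benign. Solutions never diverge at a finite distance, and small inputs remain bounded in the unbroken phase [4].

A different class of models arises when the PT-symmetric potential is induced by the field itself. Ablowitz and Musslimani introduced the integrable equation with nonlinearity $\psi^2(x)\psi^*(-x)$ [5]. Sarma, Miri, Musslimani and Christodoulides then proposed its on-site lattice version and solved the two-element case [6]. They found that this coupler is stable when both input amplitudes lie below $\sqrt{\kappa/\rho}$, and that this value is sharp. Here $\kappa$ is the coupling constant and $\rho$ is the nonlinear coefficient.

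Later rigorous work has concentrated on the continuous equation. Genoud used explicit solutions to obtain blow-up from data that are small in Sobolev norms [7]. Global existence is known for small localized data [8], and algebraic growth of the power has been established for the associated two-component system [9]. These results do not decide the lattice problem, because a continuum approximation fails before a singularity is reached. Indeed, discreteness removes collapse altogether in Kerr lattices. An integrable discretization exists [10], but it is a different model. For the on-site model, blow-up has been seen numerically [11]. To our knowledge, no threshold result has been proved for it beyond two elements.

In this work we show that the threshold of Ref. [6] vanishes in extended arrays. The model and the results are presented in Sec. II. Section III treats the four-element ring. In Sec. IV we analyze the lattice near a singularity, and in Sec. V we prove collapse in open arrays. The growth of the power in the infinite lattice is the subject of Sec. VI. Section VII contains a stability analysis of finite chains, and Sec. VIII concludes.

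## II. Discrete PT-symmetric nonlinear Schrödinger equation

We take $\kappa,\rho>0$ and measure distance in units of $1/\kappa$ and amplitudes in units of $\sqrt{\kappa/\rho}$. The model of Ref. [6] then reads

$$ia_n'+a_{n+1}+a_{n-1}+a_n^2a_{\bar n}^*=0, \tag{1}$$

where the prime stands for $d/dz$ and $\bar n$ is the mirror image of $n$. We consider three geometries:

- the open chain $1\le n\le N$, with $a_0=a_{N+1}=0$ and $\bar n=N+1-n$;
- the infinite lattice, with $\bar n=-n$ as in Ref. [6], or with $\bar n=1-n$;
- the four-element ring, with $n$ taken modulo 4 and $\bar n=1-n$.

Equation (1) is locally well posed in $\ell^2$ and in $\ell^\infty$, and the lifetime of a solution is a lower semicontinuous function of the input. The power $P=\sum|a_n|^2$ obeys

$$|P'|\le2\|a\|_\infty^2P. \tag{2}$$

Hence, if a solution of finite power has a finite lifetime, both its peak amplitude and its power diverge. We call this *collapse*.

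Let $A_N$ be the largest $A$ such that all inputs with $\max|a_n(0)|<A$ remain bounded in the open chain. The threshold of Ref. [6] is $A_2=1$. We prove the following, for every $\varepsilon>0$.

**(a)** *In the four-element ring, some input of power below $\varepsilon$ collapses.*

**(b)** *In every sufficiently long open chain, some input with $\max|a_n(0)|<\varepsilon$ collapses. Thus $A_N\to0$. In the infinite lattice, every input of finite power can be made to collapse by changing finitely many amplitudes, each by less than $\varepsilon$.*

**(c)** *In the infinite lattice, the inputs whose power is unbounded form a dense $G_\delta$ subset of $\ell^2$. For fixed $g>1$ and small $P$, the shortest distance over which an input of power at most $P$ can reach the power $gP$ lies between two positive constant multiples of $P^{-3/2}$.*

**(d)** *For every odd $N\ge3$ the zero state of the open chain is Lyapunov unstable. If $N+1$ is an odd prime, then for each $k$ all sufficiently weak inputs satisfy $P(z)\le2P(0)$ for $|z|\le P(0)^{-k}$.*

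It is convenient to treat a stretch of sites and its mirror image as two fields. Around a site $L$ far to the right of the mirror we set

$$a_{L+m}=i^mb_m,\qquad a^*_{\overline{L+m}}=i^{-m-1}c_m. \tag{3}$$

Away from the mirror and the ends of the chain, Eq. (1) becomes

$$b_m'=b_{m-1}-b_{m+1}+b_m^2c_m,\qquad c_m'=c_{m-1}-c_{m+1}-c_m^2b_m. \tag{4}$$

With $(p_m,q_m)=(b_m,c_m)$ for even $m$ and $(p_m,q_m)=(-c_m,b_m)$ for odd $m$, this is

$$p_m'=-(-1)^m(q_{m+1}-q_{m-1})+p_m^2q_m,\qquad q_m'=(-1)^m(p_{m+1}-p_{m-1})-q_m^2p_m. \tag{5}$$

We study Eqs. (4) and (5) on all of $\mathbb Z$. They contain no complex conjugates and their coefficients are real. Their solutions are therefore analytic in $z$, and real inputs stay real.

We will also use a standard consequence of Gronwall's inequality. Suppose that uniformly bounded functions solve Eq. (1) on a fixed interval, up to a residual that tends to zero. Then the exact solutions with the same inputs exist on that interval, and their distance from these functions tends to zero. Throughout, $C$ denotes a constant that may change from line to line.

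## III. PT-symmetric four-element ring

In the ring we put $(a_0,a_1,a_2,a_3)=(X,iY,-U,-iV)$ with real $X,Y,U,V$. Writing $D=X-U$, $E=Y-V$, $w_1=XY$ and $w_2=UV$, we obtain

$$X'=Xw_1-E,\quad Y'=D-Yw_1,\quad U'=Uw_2+E,\quad V'=-D-Vw_2. \tag{6}$$

The same system describes the period-four solutions $p=(X,X,U,U)$, $q=(Y,Y,V,V)$ of Eq. (5), listed for $m=0,1,2,3$. It conserves $w_1^2+w_2^2-D^2-E^2$, and it implies

$$D'=(X+U)YD+(U^2-2)E,\qquad E'=(2-Y^2)D-U(Y+V)E, \tag{7a}$$

$$(w_1+w_2)'=D^2-E^2,\qquad w_2'=-UD+VE,\qquad w_1-w_2=YD+UE. \tag{7b}$$

For any small $\alpha>0$ there is an exact solution

$$X=U=\alpha e^{\alpha^2z},\qquad Y=V=\alpha e^{-\alpha^2z}. \tag{8}$$

Let $z_0$ be the distance at which it reaches $X=R:=20e^{80}$. At $z_0$ we increase $X$ by $2\eta$ and $Y$ by $\eta$, where $0<\eta\le\eta_0$. If $\eta_0$ is small, the conserved quantity is positive, and the perturbed solution extends back to an input close to $(\alpha,\alpha,\alpha,\alpha)$. Let $[z_0,T)$ be the maximal interval on which this solution exists and $U>8$.

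We first show that on this interval

$$0<E<D,\qquad 0<Y<1. \tag{9}$$

While Eq. (9) holds, $D$ increases and Eq. (7b) gives $w_1>|w_2|$. The boundary of the region (9) cannot be reached:

- At $E=0$ we have $E'>0$.
- At $E=D$ we have $(D-E)'\ge D(U^2-4+w_1+w_2)>0$.
- At $Y=0$ we have $Y'=D>0$, and at $Y=1$ we have $Y'=-U<0$.

The conservation law now gives $w_1\ge D/\sqrt2$. Since $V<1$, Eq. (7b) shows that $w_2$ decreases, so $w_2\le1$. Using $E\le(w_1-w_2)/U$ we find

$$X'\ge(X-\sqrt2)w_1\ge\tfrac12XD,\qquad \Big(\ln\frac XU\Big)'\ge\tfrac12(w_1-w_2)>0. \tag{10}$$

Thus $D/X$ increases, $X'/X^2$ is bounded below, and $T$ is finite. Moreover $|V|\le X/8$, so $X$ controls all four variables.

The ratio $X/U$ must reach 2 at some $z_1<T$. Otherwise $U\ge R/2$ throughout, which forces $X\to\infty$. Then $\int w_1dz=\infty$, and Eq. (10) gives $X/U\to\infty$, a contradiction.

Put $X_1=X(z_1)\ge R$, $\tau=T-z$ and $\tau_1=T-z_1$. Beyond $z_1$ we have $X'\ge X^2/4$, so $X\le4/\tau$ and $X_1\tau_1\le4$. Since $U'=Y+V(U^2-1)\le1+U$, we also have $U\le X_1$ there. The quantity $\mu=-w_2\ge-1$ satisfies

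$$\mu'\le X\big(X_1+|\mu|/U\big)\le\frac{\mu+8X_1+2}{2\tau},\qquad \mu(z_1)\le X_1 .$$

Therefore $\mu\le10X_1(\tau_1/\tau)^{1/2}$, and its integral over $[z_1,T)$ is at most 80. Because $(\ln U)'\ge-\mu$, we get $U\ge\frac12Re^{-80}=10$. The interval thus cannot end through $U=8$, and $X\to\infty$ at $T$. This proves (a).

We also need the form of the singularity. From $X'\le X^2$ we get $X\ge1/\tau$. From $V=O(\tau^{-1/2})$ and Eq. (6) we get $V'=O(1/\tau)$. Finally, $[X(1-Y)]'\le X[U-X(1-Y)]$. Altogether, as $\tau\to0$,

$$1/\tau\le X\le4/\tau,\quad 0<1-Y\le X_1/X,\quad U=O(1),\quad V=O(\ln\tau^{-1}). \tag{11}$$

By lower semicontinuity, some $\eta\in(0,\eta_0]$ minimizes the lifetime over $[0,\eta_0]$. We denote the corresponding period-four solution of Eq. (5) by $\Phi$, and its lifetime by $T_\Phi$.

## IV. Lattice dynamics near a singularity

The solution $\Phi$ has infinite power and diverges at infinitely many sites at once. In this section we modify it so that a single bond diverges first.

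We divide the lattice into cells $\{4j-1,\dots,4j+2\}$. In the cell $j=0$, and likewise in the others, we set

$$p_0=\frac r\zeta,\quad p_1=\frac1{r\zeta},\quad q_0=\frac{y+\zeta d}r,\quad q_1=r(y-\zeta d).$$

For $\Phi$ we have $\zeta=1/X$, $y=Y$, $r=1$ and $d=0$. Let $f_0=(q_{-1}-q_1)/r$ and $f_1=r(q_2-q_0)$. Then Eq. (5) gives

$$(\ln p_0)'=y/\zeta+d+\zeta f_0,\qquad(\ln p_1)'=y/\zeta-d+\zeta f_1,$$

$$(y/\zeta+d)'=\zeta^{-2}-rp_{-1}/\zeta+rq_0f_0,\qquad(y/\zeta-d)'=\zeta^{-2}-p_2/(r\zeta)+q_1f_1/r.$$

We collect the remaining variables of the cell in $S=(r,1/r,p_{-1},p_2)$ and $W=(d,q_{-1},q_2)$. Together with Eq. (5) at the sites $-1$ and $2$, these relations take the form

$$\zeta'=-y+\zeta^2F_1,\qquad y'=\frac{1-y^2}\zeta+G_1(S)+\zeta F_2,\qquad S'=F_3,\qquad W'=\frac{G_2(S)}\zeta+F_4. \tag{12}$$

Here $G_1,G_2$ are polynomials of degree two, and $F_1,\dots,F_4$ are polynomials in $(\zeta,y,S,W)$. The adjacent cells enter only linearly, through $q_{-2},q_3$ in $F_3$ and through $p_{-2},p_3$ in $F_4$.

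Our basic estimate concerns an arbitrary selection of cells. *There is an absolute constant $k$ such that the following holds for large $K$ and $\delta\le K^{-k}$. Suppose that initially the selected cells satisfy*

$$|\arg\zeta|<\pi/4,\qquad|\zeta|\le\delta,\qquad|y-1|\le K|\zeta|,\qquad|S|,|W|\le K, \tag{13}$$

*and that all amplitudes outside them are at most $K$. As long as the solution exists and the selected $\zeta$ remain in the sector $|\arg\zeta|<\pi/4$, the outside amplitudes stay below $2K$ and*

$$|\zeta'+1|\le\tfrac1{10},\quad|y-1|\le CK^2|\zeta|,\quad|S|\le2K,\quad|W|\le C\lambda, \tag{14}$$

*where $\lambda=K^2[1+\ln(\delta/\mathrm{Re}\,\zeta)]$ and $C$ is absolute.*

We prove this by a continuity argument. Assume the weaker bounds $|\zeta'+1|\le1/5$, $|y-1|\le1/20$ and $|W|\le K\lambda$, with $S$ and the outside amplitudes at most $3K$. Then $\mathrm{Re}\,\zeta$ decreases at a rate of at least $4/5$, and the interval has length at most $2\delta$. For each fixed $l$,

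$$\int\frac{dz}{|\zeta|}\le2\ln\frac\delta{\mathrm{Re}\,\zeta},\qquad|\zeta|(K\lambda)^l+\int(K\lambda)^ldz\le C_l\,\delta K^{3l}.$$

For large $k$, therefore, $\zeta F_1$, $\zeta F_2$, $\int|F_3|dz$ and $\int|F_4|dz$ are all bounded by 1. The same is true of the change in each outside amplitude. This gives the bounds on $\zeta'$, $S$ and $W$.

In the sector we have $\mathrm{Re}[(1+y)/\zeta]\ge(\sqrt2-\frac1{20})/|\zeta|$. Hence $\varpi=|y-1|/|\zeta|$ obeys

$$\varpi'\le(CK^2-\varpi/4)/|\zeta|.$$

It follows that $\varpi\le CK^2$, and all the assumed bounds are improved.

The outside equations entered only through the size of their right-hand sides. The estimate therefore also holds for Eq. (1), for a cell defined through Eq. (3), with the mirror sites counted as part of the cell.

We now isolate one singularity. Take $z_2$ close to $T_\Phi$ and put $\delta=1/X(z_2)$. At $z_2$ we replace $\zeta_0=\delta$ in the central cell by $\delta-\sigma$, with $0\le\sigma\le\sigma_0\ll\delta$, and keep all other cell variables fixed. By Eq. (11), the conditions (13) hold in all cells with $K=C\ln\delta^{-1}$. The solution is real, so it exists until $\inf_j\zeta_j$ reaches zero, at some $T(\sigma)$. With $\tau=T(\sigma)-z\le2\delta$ we have $\zeta_j\ge0.9\tau$.

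Let a hat denote $\partial/\partial\sigma$. Let $\Theta$ denote any bound of the form $C(\ln\tau^{-1})^l$, with $C$ and $l$ independent of $\delta$. By Eq. (14), the polynomials in Eq. (12), their partial derivatives and $|1-y_j|/\zeta_j$ are all bounded by $\Theta$.

Initially $\hat\zeta_0=-1$ and all other variations vanish. Assume, for all $j$, that

$$|\hat\zeta_j|\le2,\qquad|\hat y_j|,|\hat S_j|\le\tau^{-1/4},\qquad|\hat W_j|\le\tau^{-1/8}/\zeta_j. \tag{15}$$

Differentiating Eq. (12) gives

$$|\hat W_j'|\le\Theta\big(\tau^{-1/4}\zeta_j^{-1}+\zeta_j^{-2}\big),\qquad|\hat S_j'|\le\Theta\tau^{-9/8},$$

$$|\hat y_j'+2y_j\hat y_j/\zeta_j|\le\Theta/\tau,\qquad|\hat\zeta_j'|\le\Theta\tau^{-1/4}.$$

We integrate, using $\zeta_j'\le-0.9$ and $y_j/\zeta_j>0$, and obtain

$$|\hat W_j|\le\Theta/\zeta_j,\quad|\hat S_j|\le\Theta\tau^{-1/8},\quad|\hat y_j|\le\Theta,\quad|\hat\zeta_j(z)-\hat\zeta_j(z_2)|\le C\delta^{1/2}.$$

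For small $\delta$ this improves Eq. (15), which therefore holds throughout. In particular, $\hat\zeta_0\le-3/4$ and $|\hat\zeta_j|\le1/4$ for $j\ne0$.

Let $T_*$ be the minimum of $T(\sigma)$ on $[0,\sigma_0]$. At $\sigma=0$ all cells coincide. Integrating in $\sigma$, we find for $z<T_*$ that

$$\zeta_0(z,\sigma_0)\le\zeta_0(z,\sigma)\le\frac1{X(z)}-\frac{3\sigma}4,\qquad\zeta_j(z,\sigma)\ge\zeta_0(z,\sigma)+\frac\sigma2\quad(j\neq0).$$

Thus $\zeta_0(z,\sigma_0)$ is the smallest of all these quantities, and it tends to zero at $T_*$. The other cells of the same solution keep $\zeta_j\ge\sigma_0/2$, and $T_*<T_\Phi$.

We call this solution $\Psi$. For small $\sigma_0$ it extends back to $z=0$, where it is uniformly close to $\Phi$. The difference $\Psi-\Phi$ has finite support at $z_2$. It therefore belongs, for every $z<T_*$, to the space $c_0$ of sequences vanishing at infinity.

## V. Collapse in open arrays

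To place $\Psi$ in a true array we must cut it off. The coupling through the mirror then introduces small complex perturbations, which can move the singularity off the real $z$ axis. We compensate for them by an imaginary shift of $z$, selected by a shooting argument of Ważewski type [12].

Fix $T'\in(T_*,T_\Phi)$. For small real $s$ put $\Phi_s(z)=\Phi(z+is)$ and $\Psi_s(z)=\Psi(z+is)$. We join $\Phi_s$ to zero through period-four solutions, by first reducing $s$ to zero, then $\eta$, and finally $\alpha$ in Eq. (8). This gives a continuous family $\Gamma_{s,\theta}$, $0\le\theta\le1$, with $\Gamma_{s,0}=\Phi_s$ and $\Gamma_{s,1}=0$.

By our choice of $\eta$, all members of this family exist on $[0,T']$, with a common bound $K_1$. We take the small parameters so that their inputs, and that of $\Psi_s$, have amplitudes below $\varepsilon/3$.

In the infinite lattice, let $a^{(0)}$ be the solution with the given input. If it collapses there is nothing to prove, so we may assume that it too is bounded by $K_1$ on $[0,T']$. In a finite chain we put $a^{(0)}=0$.

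Let now $\tau=T_*-z\to0$. The central cell of $\Psi$ has $0<\zeta\le1.1\tau$, $|y-1|=O(\zeta)$, $S=O(1)$ and $W=O(\ln\tau^{-1})$. All other amplitudes are bounded. We can therefore fix $z_3<T_*$ at which Eq. (13) holds strictly for this cell alone, with $\delta=2\tau$ and $K=C\ln\tau^{-1}$. We also arrange that the outside amplitudes are below $K-3K_1$ and that $z_3+2\delta<T'$. For $|s|\le s_0$ with $s_0$ small, $\Psi_s$ exists on $[0,z_3]$ and satisfies the same conditions.

By Eq. (14), a solution satisfying these conditions at $z_3$ has one of three fates within a distance $2\delta$:

- $\zeta\to0$, and the solution diverges;
- $\zeta$ leaves the sector at a nonzero point of its upper edge;
- $\zeta$ leaves the sector at a nonzero point of its lower edge.

Since $|\zeta'+1|\le1/10$, the exits are transversal. Each of the last two fates is therefore stable under small changes of the solution.

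We claim that $\Psi_s$ exits for some $s_*\in(0,s_0]$. Suppose it does not. Fix $z\in[z_3,T_*)$ with $\zeta(z,0)<s_0/2$, where the second argument is now $s$. Increase $s$ from zero for as long as $\Psi_s$ exists up to $z$. Analyticity gives $\partial_s\zeta=i\zeta'$, and hence

$$|\zeta(z,s)-\zeta(z,0)+is|\le s/10. \tag{16}$$

In particular $|\zeta(z,s)|\ge0.9\,\zeta(z,0)$. Equation (14) then bounds $\Psi_s$ on $[z_3,z]$ uniformly in $s$, so we can continue to $s=s_0$. There Eq. (16) places $\zeta$ outside the sector, which is a contradiction. Since $\Psi_{-s}=\Psi_s^*$, the solutions with $s=\pm s_*$ exit through opposite edges.

For $|s|\le s_*$ and small $h>0$ we define

$$\Xi_m=(\Gamma_{s,h|m|})_m+(\Psi_s-\Phi_s)_m\quad\text{for }|m|\le1/h, \tag{17}$$

and $\Xi_m=0$ otherwise. Its input has finite support and amplitude below $\varepsilon$.

On $[0,z_3]$, the differences $\Psi_s-\Phi_s$ and their $z$ derivatives form a compact subset of $c_0$. Also, $\Gamma$ is uniformly continuous in $\theta$. As $h\to0$, therefore, $\Xi$ converges to $\Psi_s$ on each finite set of sites, while at distant sites it is locally close to a single $\Gamma_{s,\theta}$. Its residual in Eq. (5) thus tends to zero in $\ell^\infty$, uniformly in $s$ and $z$. For $s=\pm s_*$ the same holds until slightly after the exit.

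We insert $\Xi$ into the array by Eq. (3) and add $a^{(0)}$. In a finite chain we only need the block $|m|\le1/h+2$ to fit in the right half, and the residual does not depend on $N$. In the infinite lattice, the cross terms with $a^{(0)}$ vanish as $L\to\infty$.

For small $h$ and large $L$ we obtain exact solutions of Eq. (1) that depend continuously on $s\in[-s_*,s_*]$. All of them satisfy the hypotheses of Eq. (14) at $z_3$, and the two endpoints exit through opposite edges. An interval cannot be the union of two disjoint nonempty open sets. For some $s$, therefore, $\zeta\to0$, which means that

$$|a_L\,a_{\overline{L+1}}|=|\zeta|^{-2}\to\infty$$

at a finite distance. This proves (b).

## VI. Growth of the power in the infinite lattice

The inputs of Sec. V have small amplitude but large power. We now show that a small power gives no protection either.

Let $\varphi$ be real, smooth and compactly supported, with $2\int\varphi^2=1$. With $\xi=h(m-2z)$ and $t=h\beta^2z$, consider

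$$b_m=\beta\sqrt h\,\varphi(\xi)e^{t\varphi^2(\xi)},\qquad c_m=\beta\sqrt h\,\varphi(\xi)e^{-t\varphi^2(\xi)}. \tag{18}$$

As $h\to0$, the power of this pair is $\beta^2[I(t)+o(1)]$, where $I(t)=2\int\varphi^2\cosh(2t\varphi^2)d\xi$. Note that $I(0)=1$ and $I(t)\to\infty$ as $t\to\infty$.

We use the norm $\|f\|_h=\|f\|_2+h^{-1}\|f_{m+1}-f_m\|_2$. It is preserved by the linear part of Eq. (4) and satisfies $\|f\|_\infty\le\sqrt h\,\|f\|_h$. The cubic terms therefore have Lipschitz constant $O(h\beta^2)$ on balls of radius $O(\beta)$.

On a fixed range $0\le t\le t_1$, Taylor's formula shows that the residual of Eq. (18) has norm $O(\beta h^3)$. By Gronwall's inequality, the exact solution of Eq. (4) with the same input differs from Eq. (18) by at most

$$C(t_1)\,\beta\,(h/\beta)^2, \tag{19}$$

provided that $h/\beta$ is small.

We insert this exact solution into the lattice by Eq. (3), for $m>-L/2$, and add any global solution $a^{(0)}$. Both trajectories are compact in $\ell^2$ on the interval considered, so the residual tends to zero in $\ell^2$ as $L\to\infty$.

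Since $t_1$ is arbitrary and $h$ can be taken small, a perturbation of norm about $\beta$ can drive the power above any given level. The inputs whose power exceeds that level somewhere form an open set, which also contains every collapsing input. This set is therefore dense. Baire's theorem gives the first part of (c), as in the study of unbounded Sobolev orbits [13]. In particular, every finite-power discrete soliton of Eq. (1) is unstable in $\ell^2$.

Next take $a^{(0)}=0$ and $\beta^2=P/2$. Choose $t_1$ with $I(t_1)>8g$, and let $h$ be a small fixed multiple of $\beta$. By Eq. (19), the power $gP$ is reached by the distance $t_1/(h\beta^2)=O(P^{-3/2})$.

For the converse we use the Strichartz estimate of Ref. [14]: solutions of the linear lattice equation satisfy $\|a\|_{L^6(\mathbb R;\ell^\infty)}\le C\|a(0)\|_2$. Let $Z$ be the first distance at which an input of power at most $P$ reaches $gP$. For $z\le Z$, Duhamel's formula shows that $\mathcal S=\|a\|_{L^6(0,z;\ell^\infty)}$ obeys

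$$\mathcal S\le C\sqrt P\,\big(1+\sqrt g\,z^{2/3}\mathcal S^2\big).$$

If $Z^{2/3}P$ is small, continuity gives $\mathcal S\le2C\sqrt P$. Equation (2) then yields $\ln g\le8C^2Z^{2/3}P$. Hence $Z^{2/3}P$ is bounded below, which completes the proof of (c).

## VII. Stability analysis of finite chains

Put $M=N+1$. The linear supermodes of the open chain are $e_j(n)=\sqrt{2/M}\sin(\pi jn/M)$. They have propagation constants $\omega_j=2\cos(\pi j/M)$ and mirror parities $\chi_j=(-1)^{j+1}$. With $a=\sum u_je_j$, Eq. (1) becomes

$$u_j'=i\chi_j\frac{\partial H}{\partial u_j^*},\qquad H=\sum_j\chi_j\omega_j|u_j|^2+\frac12\sum_na_n^2a_{\bar n}^{*2}. \tag{20}$$

Let $N\ge3$ be odd, and put $J=M/2$ and $\Omega=2\sin(\pi/M)$. The modes $J\pm1$ have opposite parity to the mode $J$, and $\omega_{J-1}+\omega_{J+1}=2\omega_J=0$. This is the setting of an explosive resonance, familiar from waves of negative energy [15].

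In the variables $v_j=u_je^{-i\omega_jz}$ the equation is purely cubic, with coefficients that are trigonometric polynomials in $z$. Let $\mathcal N(v)$ be its average over $z$. The subspace

$$v_J=A,\qquad v_{J-1}=v_{J+1}=B/\sqrt2,\qquad v_j=0\ \text{ otherwise} \tag{21}$$

is invariant under $\mathcal N$, for the following reasons. The cubic term drives only the modes $J+l$ with $|l|\le3$, at integer multiples of $\Omega$. The modes with $|l|=2$ exist for $M\ge6$ and have $|\omega|/\Omega=2\cos(\pi/M)$. Those with $|l|=3$ exist for $M\ge8$ and have $|\omega|/\Omega=3-4\sin^2(\pi/M)$. Neither ratio is an integer. Finally, $\mathcal N$ commutes with the exchange $j\leftrightarrow M-j$, which preserves the nonlinearity and reverses all the $\omega_j$.

Put $x=\pi n/M$. On the subspace (21), apart from a factor $\pm\sqrt{2/M}$, the field equals $A+\sqrt2B\cos x\cos\Omega z$ at odd sites and $i\sqrt2B\sin x\sin\Omega z$ at even sites. We count $n=0$ among the even sites. The mean of $\cos^2x$ over odd sites is $1/2$. The mean of $\cos^4x$ over odd sites and that of $\sin^4x$ over even sites add up to $3/4$. The averaged quartic part of $H$ is therefore

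$$\frac1M\Big[|A|^4+\mathrm{Re}(A^2B^{*2})-2|A|^2|B|^2+\frac98|B|^4\Big].$$

For $|A|=|B|$ and $B^2=e^{i\phi}A^2$ this gives

$$\frac{A'}A=\frac{i\chi_J|A|^2}Me^{i\phi},\qquad\frac{B'}B=-\frac{i\chi_J|A|^2}M\Big(e^{-i\phi}+\frac14\Big). \tag{22}$$

The two rates agree when $\cos\phi=-1/8$. For one sign of $\sin\phi$, their real part is $\sqrt{63}\,|A|^2/(8M)$. Hence there are a vector $v_*$ and a real $\nu$ with

$$\mathcal N(v_*)=(\tfrac12+i\nu)v_*,\qquad|v_*|^2=8M/\sqrt{63}.$$

We transfer this growing ray to the full system by the method of asymptotic solutions [16]. Integrating the oscillating cubic terms gives a change of variables $\tilde v=v+O(|v|^3)$, after which $\tilde v'=\mathcal N(\tilde v)+O(|\tilde v|^5)$ uniformly in $z$. For $z<0$ we put $s=\ln|z|$ and $\tilde v=|z|^{-1/2-i\nu}[v_*+f(s)]$. Then

$$df/ds=\mathcal Af+\mathcal R(s,f),$$

where $\mathcal A$ is a constant real-linear map. The remainder $\mathcal R$ is $O(|f|^2+e^{-s})$ and has Lipschitz constant $O(|f|+e^{-s})$.

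Choose $\gamma\in(0,1)$ so that no eigenvalue of $\mathcal A$ has real part $-\gamma$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections to the left and to the right of that line. For large $s_1$, the map

$$f\mapsto\int_{s_1}^se^{\mathcal A(s-s')}\Pi_-\mathcal R\,ds'-\int_s^\infty e^{\mathcal A(s-s')}\Pi_+\mathcal R\,ds'$$

is a contraction on the ball $\sup_{s\ge s_1}e^{\gamma s}|f|\le1$. Its fixed point is an exact solution of Eq. (1) with

$$P(z)\sim\frac{8(N+1)}{\sqrt{63}\,|z|}\qquad(z\to-\infty). \tag{23}$$

Starting far back on this solution, an input of arbitrarily small power $P$ reaches a fixed power within a distance $O(1/P)$. The zero state is therefore unstable.

Now let $M$ be an odd prime. Replacing $u_j$ by $u_j^*$ whenever $\chi_j=-1$ puts Eq. (20) in canonical form, with frequencies $\chi_j\omega_j$. These are the numbers $-2\cos(2\pi l/M)$, $1\le l\le N/2$, each occurring twice. They are rationally independent, because the primitive $M$th roots of unity are.

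By Birkhoff's normal form theorem [17], a near-identity canonical transformation removes all nonresonant monomials from $H$ up to degree $2k+2$. The remainder has degree at least $2k+4$. By independence, each resonant monomial contains equally many amplitudes and conjugate amplitudes. It therefore commutes with the transformed power $\tilde P=P+O(P^2)$. Thus $|\tilde P'|\le C\tilde P^{k+2}$, which gives $P(z)\le2P(0)$ for $|z|\le P(0)^{-k}$ when $P(0)$ is small. This completes the proof of (d).

## VIII. Conclusions

We have shown that the stability threshold of the PT-symmetric nonlinear coupler does not persist in extended arrays. It vanishes in the four-element ring and in the infinite lattice, and it tends to zero with the length of an open chain. In all these cases the instability can take the form of a true divergence at a finite distance. In the infinite lattice unbounded growth is generic, and the shortest amplification length scales as $P^{-3/2}$. In finite chains the fate of weak inputs depends on the arithmetic of $N$.

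Two questions remain open. In the infinite lattice, we have proved unbounded growth from small power, but collapse only from small amplitude. For a fixed open chain with $N\ge3$, we have not decided whether $A_N$ is exactly zero.
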